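\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the scaled eigenvalue theorem, without the Poho\v{z}aev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

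\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Mercuri and Perera on the minimax eigenvalues of a pair of scaled operators. We deform the unconstrained energy at a fixed value of the eigenvalue parameter, so no Finsler manifold and no Lagrange multiplier appears. The Poho\v{z}aev type identity that was a hypothesis of the theorem is not needed: the eigenfunctions we find satisfy it by construction. We also give short proofs of the accompanying linking properties, and an application to the Schr\"odinger--Poisson--Slater equation.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

In this paper we simplify the proof of the theorem on which Mercuri and Perera \cite{MP} build their variational theory of scaled equations, namely \cite[Theorem 1.3]{MP}, restated there as Theorem 2.10. It concerns eigenvalue problems that are invariant under a scaling but need not be homogeneous, such as
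\begin{equation} \label{sps}
- \Delta u + \left(\frac{1}{4 \pi |x|} \star u^2\right) u = \lambda\, |u| u \quad \text{in } \R^3.
\end{equation}
The theorem produces an unbounded sequence of eigenvalues, estimates their multiplicities, and computes the cohomological index of the associated sublevel sets. We prove all of its conclusions under fewer hypotheses. The proof occupies Sections \ref{sec:prelim}--\ref{sec:proof}, and it uses no result of \cite{MP}.

\subsection{Motivations}

Eigenvalues of \eqref{sps} were constructed with the genus by Ianni and Ruiz \cite{IR}. Eigenvalues defined by a cohomological index go back to Perera \cite{Pe03}, and the index of the sublevel sets was computed for homogeneous problems by Degiovanni and Lancelotti \cite{DL} and by Perera et al.\ \cite{PAO}.

The proof in \cite{MP} works on a level set of the principal part of the energy. This set is made into a $C^1$-Finsler manifold, the Lagrange multiplier is identified by assuming a Poho\v{z}aev type identity, and the Palais--Smale condition is verified on the manifold. The conclusions are then taken from \cite[Propositions 3.52 and 3.53]{PAO}, which rest on equivariant deformation theory for such manifolds. Later papers quote the theorem with the Poho\v{z}aev hypothesis in place (see, e.g., \cite{PSi,GPR,Pe26,PSp}), and verifying that hypothesis can require a regularity theory for weak solutions, as in \cite{Pe26}.

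These steps can be avoided, because the scaling preserves the sign of the energy. A deformation may therefore leave the level set. It only has to make the energy negative, and scaling back will keep it negative. An ordinary flow in the ambient Banach space does this.

\subsection{Overview of the theory}

We keep the labels of \cite{MP} for the hypotheses. Let $W$ be an infinite dimensional reflexive Banach space and fix $s > 0$. Let $(u,t) \mapsto u_t$ be a continuous map from $W \times [0,\infty)$ to $W$ such that, for all values of the variables,
\[
(H_1)\ \ (u_{t_1})_{t_2} = u_{t_1 t_2}, \qquad (H_2)\ \ (\tau u)_t = \tau u_t \ \ (\tau \in \R), \qquad (H_3)\ \ u_0 = 0,\ u_1 = u.
\]

\subsubsection{Scaled eigenvalue problems}

Let $I_s, J_s \in C^1(W,\R)$ vanish at the origin. Suppose that $A_s = I_s'$ and $B_s = J_s'$ are {\em scaled operators}. This means that they are odd, are bounded on bounded sets, and obey
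\[
A_s(u_t)\, v_t = t^s A_s(u)\, v, \qquad B_s(u_t)\, v_t = t^s B_s(u)\, v \qquad \forall u, v \in W,\ t \ge 0.
\]
We impose the following conditions:
\begin{enumerate}
\item[$(H_6)$] $A_s(u)\, u > 0$ whenever $u \ne 0$,
\item[$(H_7)$] if $u_j \wto u$ and $A_s(u_j)(u_j - u) \to 0$, then $u_j \to u$ along a subsequence,
\item[$(H_8)$] $B_s(u)\, u > 0$ whenever $u \ne 0$,
\item[$(H_9)$] $u_j \wto u$ implies $B_s(u_j) \to B_s(u)$ in $W^\ast$,
\item[$(H_{10})$] $I_s$ is coercive.
\end{enumerate}
The eigenvalues are the numbers $\lambda$ for which
\begin{equation} \label{eig}
A_s(u) = \lambda B_s(u)
\end{equation}
has a solution $u \ne 0$. Put
\[
\M_s = \set{u \in W : I_s(u) = 1}, \qquad \Psi(u) = \frac{1}{J_s(u)} \quad (u \in \M_s),
\]
and write $\Psi^a = \set{u \in \M_s : \Psi(u) \le a}$ and $\Psi_a = \set{u \in \M_s : \Psi(u) \ge a}$. Let $i$ be the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}, let $\F_k$ consist of the symmetric sets $M \subset \M_s$ with $i(M) \ge k$, and define
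\[
\lambda_k = \inf_{M \in \F_k}\, \sup_{u \in M}\, \Psi(u), \quad k \ge 1.
\]
Finally, let $E_\lambda$ be the set of solutions of \eqref{eig} in $\M_s$, and let
\[
K_\lambda = \set{u \in E_\lambda : I_s(u) = \lambda J_s(u)}.
\]
Our main result is the following.

\begin{theorem} \label{main}
Under $(H_1)$--$(H_3)$ and $(H_6)$--$(H_{10})$, each $\lambda_k$ is an eigenvalue of \eqref{eig} and $\lambda_k \nearrow \infty$. Moreover:
\begin{enumroman}
\item $\lambda_1 = \min_{\M_s} \Psi > 0$.
\item If $\lambda_k = \dotsb = \lambda_{k+m-1} = \lambda$, then $i(E_\lambda) \ge i(K_\lambda) \ge m$.
\item For every $\lambda \in \R$,
\[
i(\Psi^\lambda) = \# \set{k : \lambda_k \le \lambda}, \qquad i(\M_s \setminus \Psi_\lambda) = \# \set{k : \lambda_k < \lambda}.
\]
In particular, $\lambda_k < \lambda < \lambda_{k+1}$ implies
\[
i(\Psi^{\lambda_k}) = i(\M_s \setminus \Psi_\lambda) = i(\Psi^\lambda) = i(\M_s \setminus \Psi_{\lambda_{k+1}}) = k.
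\]
\end{enumroman}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{MP}, which has four more hypotheses. Two of them, $(H_4)$ and $(H_5)$, bound $\norm{u_t}$. Hypothesis $(H_{11})$ asks that each ray from the origin meet $\M_s$ exactly once, and $(H_{12})$ is the Poho\v{z}aev type identity $E_\lambda = K_\lambda$. We do not claim that this identity holds for every eigenfunction. The assumption $\dim W = \infty$ is tacit in \cite{MP}, since $\F_k$ is empty for $k > \dim W$.
\end{remark}

\begin{remark}
The tools in our proof are classical. Lemma \ref{descent} is a pared down form of the quantitative deformation lemma (see Willem \cite[Lemmas 2.3 and 3.1]{Wi}), and the final index count follows Ljusternik--Schnirelmann theory as used in \cite{DL,PAO}. The simplification comes from applying them to $I_s - \lambda J_s$ at level zero. Critical points of zero energy were studied through Rayleigh quotients by Ramos Quoirin et al.\ \cite{RSS}, following Il'yasov. Minimax solutions that satisfy a Poho\v{z}aev identity by construction were obtained for normalized problems, with a different deformation, by Hirata and Tanaka \cite{HT} and Cingolani et al.\ \cite{CGT}.
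\end{remark}

\subsubsection{Linking based on scaling}

Part (iii) is applied in \cite{MP} through three topological facts, which can also be proved quickly. They are not used in the proof of Theorem \ref{main}.

Assume $(H_1)$--$(H_3)$. Let $I \in C(W,\R)$ be even, positive away from the origin, and such that $I(u_t) = t^s I(u)$. Put $\M = I^{-1}(1)$ and $\pi(u) = u_{I(u)^{-1/s}}$ for $u \ne 0$. Cohomology is always Alexander--Spanier cohomology with coefficients in $\Z_2$.

\begin{theorem} \label{link}
Let $A_0, B_0 \subset \M$ be nonempty, disjoint, closed, and symmetric, with $i(A_0) = i(\M \setminus B_0) = k < \infty$, and let $R > \rho > 0$.
\begin{enumroman}
\item If a continuous map $\gamma : \set{u_t : u \in A_0,\, 0 \le t \le R} \to W$ fixes $u_R$ for each $u \in A_0$, then its image meets $\set{u_t : u \in B_0,\, t \ge 0}$.
\item Let $h : A_0 \times [0,1] \to \M$ be a homotopy from the inclusion to a constant map, let $H$ be its image, and put
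\begin{gather*}
X = \set{u_t : u \in H,\, 0 \le t \le R},\\
A = \set{u_t : u \in A_0,\, 0 \le t \le R} \cup \set{u_R : u \in H}.
\end{gather*}
If a continuous map $\gamma : X \to W$ fixes each point of $A$, then its image meets $\set{u_\rho : u \in B_0}$.
\item Let $\Phi \in C^1(W,\R)$ satisfy $\Phi(u_t) \le 0$ for $u \in A_0$, $0 \le t \le \rho$, and $\Phi(u_t) > 0$ for $u \in B_0$, $0 < t \le \rho$. Then the critical group $C^k(\Phi,0) = H^k(\Phi^0,\Phi^0 \setminus \set{0})$, where $\Phi^0 = \set{\Phi \le 0}$, is nonzero.
\end{enumroman}
\end{theorem}

\begin{remark}
Parts (i) and (ii), with $h(u,\tau) = \pi((1 - \tau) u + \tau e)$, are \cite[Propositions 2.21 and 2.22]{MP}. The scaled saddle point and linking theorems are deduced from them there by a general minimax principle, and we do not revisit that step. Part (iii) is \cite[Theorem 1.10]{MP}. A variant of (ii) based on a homotopy appears in \cite{Pe26}. Our proof adapts the cohomological linking of cones in \cite{DL} and uses the Gysin sequence as in \cite{CD}. All three parts then follow from the existence of one cohomology class.
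\end{remark}

\subsection{Application to the Schr\"odinger--Poisson--Slater equation}

Let
\[
Q(f,g) = \int_{\R^3} \int_{\R^3} \frac{f(x)\, g(y)}{|x - y|}\, dx\, dy,
\]
and let $E_r(\R^3)$ be the space of radial $u \in D^{1,2}(\R^3)$ for which the norm
\[
\norm{u} = \left(\int_{\R^3} |\nabla u|^2\, dx + Q(u^2,u^2)^{1/2}\right)^{1/2}
\]
is finite. We recover the following result of \cite{MP} with no use of regularity theory or of the Poho\v{z}aev identity of \cite{IR}.

\begin{corollary} \label{cor}
The conclusions of Theorem \ref{main} hold for problem \eqref{sps}, with $W = E_r(\R^3)$ and
\[
I_s(u) = \frac{1}{2} \int_{\R^3} |\nabla u|^2\, dx + \frac{1}{16 \pi}\, Q(u^2,u^2), \qquad J_s(u) = \frac{1}{3} \int_{\R^3} |u|^3\, dx.
\]
\end{corollary}

\section{Abstract theory}

\subsection{Variational setting} \label{sec:prelim}

For a nonempty symmetric set $A$ in a Banach space with $0 \notin A$, let $\omega \in H^1(A/\Z_2)$ be the characteristic class of the double cover $A \to A/\Z_2$. Then $i(A) = \sup \set{k \ge 1 : \omega^{k-1} \ne 0}$, and $i(\emptyset) = 0$. We need the following standard properties, in which all sets are symmetric and omit the origin.

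\begin{proposition}[\cite{FR,DL}]
\leavevmode
\begin{enumerate}
\item[$(i_1)$] $i(A) \ge 1$ if and only if $A \ne \emptyset$, and $i(S^{n-1}) = i(\R^n \setminus \set{0}) = n$.
\item[$(i_2)$] If some odd continuous map sends $A$ into $B$, then $i(A) \le i(B)$.
\item[$(i_3)$] Each closed subset of $W \setminus \set{0}$ has an open neighborhood of the same index.
\item[$(i_4)$] $i(U \cup V) \le i(U) + i(V)$ for open $U, V \subset W \setminus \set{0}$.
\item[$(i_5)$] An open $U \subset W \setminus \set{0}$ with $i(U) \ge k$ has a compact subset of index at least $k$.
\end{enumerate}
\end{proposition}

The first four are the basic properties from \cite{FR}. The last is from the proof of \cite[Proposition 3.1]{DL}. It holds because the cohomology of $U/\Z_2$ agrees with singular cohomology, where a nonzero class is detected by a cycle, and a cycle has compact support.

Since $I_s(u) = \int_0^1 A_s(\tau u)\, u\, d\tau$, the functional $I_s$ is even and bounded on bounded sets. It is positive away from the origin by $(H_6)$, and $I_s(u_t) = t^s I_s(u)$ by $(H_2)$. The same statements hold for $J_s$. Hence $\pi(u) = u_{I_s(u)^{-1/s}}$ is an odd continuous map from $W \setminus \set{0}$ to $\M_s$, and $\Psi(\pi(u)) = I_s(u)/J_s(u)$. The set $\M_s$ is closed, and it is bounded by $(H_{10})$.

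Define
\[
\Phi_\lambda = I_s - \lambda J_s, \qquad O_\lambda = \set{u : \Phi_\lambda(u) < 0}, \qquad Z_\lambda = \set{u \ne 0 : \Phi_\lambda(u) \le 0}.
\]
Then $K_\lambda = \set{u \in \M_s : \Phi_\lambda(u) = 0,\ \Phi_\lambda'(u) = 0}$ is a closed symmetric subset of $Z_\lambda$. We have $\pi(Z_\lambda) \subset \Psi^\lambda \subset Z_\lambda$ and $\pi(O_\lambda) \subset \M_s \setminus \Psi_\lambda \subset O_\lambda$, so $(i_2)$ gives
\begin{equation} \label{cones}
i(Z_\lambda) = i(\Psi^\lambda), \qquad i(O_\lambda) = i(\M_s \setminus \Psi_\lambda).
\end{equation}
By $(i_2)$ and the definition of $\lambda_k$,
\begin{equation} \label{def}
\lambda_k < \mu \implies i(\Psi^\mu) \ge k \implies \lambda_k \le \mu.
\end{equation}

\begin{lemma} \label{levels}
We have $0 < \inf \Psi = \lambda_1 \le \lambda_2 \le \dotsb < \infty$ and $\lambda_k \to \infty$.
\end{lemma}

\begin{proof}
The classes $\F_k$ decrease, $\F_1$ contains every pair $\set{u,-u} \subset \M_s$, and $J_s$ is bounded on $\M_s$. The image under $\pi$ of the unit sphere of a $k$-dimensional subspace is a compact member of $\F_k$. This proves the first assertion.

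Let $\mu > 0$, and let $\M_s$ lie in the ball $\norm{u} \le R$. By reflexivity and $(H_9)$, $B_s$ maps this ball to a relatively compact set. Cover that set by open balls of radius $1/(\mu R)$ with centers $f_1, \dotsc, f_n \in W^\ast$. If $u \in \Psi^\mu$, the mean value theorem gives $\tau \in (0,1)$ with $B_s(\tau u)\, u = J_s(u) \ge 1/\mu$, so $f_l(u) > 0$ for some $l$. Thus $(f_1,\dotsc,f_n)$ is an odd continuous map from $\Psi^\mu$ to $\R^n \setminus \set{0}$. Hence $i(\Psi^\mu) \le n$, and $\lambda_{n+1} \ge \mu$ by \eqref{def}.
\end{proof}

\subsection{Deformation at zero energy}

\begin{lemma} \label{descent}
Let $\Phi \in C^1(W,\R)$ be even and let $\eps > 0$. There is an odd continuous map $\eta : W \to W$ such that, for every $u$, $\norm{\eta(u) - u} \le \eps$ and at least one of the following holds:
\begin{enumroman}
\item $\Phi(\eta(u)) \le \Phi(u) - \eps^2$,
\item $\norm{\Phi'(y)} < 2 \eps$ for some $y$ with $\norm{y - u} \le \eps$.
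\end{enumroman}
\end{lemma}

\begin{proof}
To each unit vector $v$ attach the open set $\set{u : \Phi'(u)\, v > \eps}$, and to $v = 0$ attach $\set{u : \norm{\Phi'(u)} < 2 \eps}$. These sets cover $W$. Combining the vectors $v$ by a subordinate locally finite, locally Lipschitz partition of unity gives a locally Lipschitz field $V$ with $\norm{V} \le 1$ and
\[
\Phi'(u)\, V(u) \ge \eps \quad \text{whenever } \norm{\Phi'(u)} \ge 2 \eps.
\]
Since $\Phi'$ is odd, $(V(u) - V(-u))/2$ has the same properties, so we may take $V$ odd. Let $\eta$ be the time $\eps$ map of the flow of $-V$. Up to that time, the orbit of $u$ stays within distance $\eps$ of $u$. If (ii) fails, then $\Phi$ decreases along it at rate at least $\eps$, which gives (i).
\end{proof}

The next lemma is the main step.

\begin{lemma} \label{key}
Let $\lambda > 0$, and let $U \subset W \setminus \set{0}$ be an open symmetric set containing $O_\lambda \cup K_\lambda$. Then $i(\Psi^\mu) \le i(U)$ for some $\mu > \lambda$.
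\end{lemma}

\begin{proof}
Take positive $\eps_j \to 0$, put $\mu_j = \lambda\, (1 + \eps_j^2)$, and let $\eta_j$ be given by Lemma \ref{descent} for $\Phi_\lambda$ and $\eps_j$. By $(i_2)$, it is enough to show that $\eta_j(\Psi^{\mu_j}) \subset U$ for some $j$.

Suppose instead that for each $j$ there is a $u_j \in \Psi^{\mu_j}$ with $\eta_j(u_j) \notin U$. Since $O_\lambda \subset U$,
\begin{equation} \label{zero}
\Phi_\lambda(\eta_j(u_j)) \ge 0, \qquad \Phi_\lambda(u_j) = 1 - \frac{\lambda}{\Psi(u_j)} \le 1 - \frac{\lambda}{\mu_j} < \eps_j^2.
\end{equation}
This rules out alternative (i) of Lemma \ref{descent}, so there are points $y_j$ with $\norm{y_j - u_j} \le \eps_j$ and $\Phi_\lambda'(y_j) \to 0$. They are bounded, so $y_j \wto u$ along a subsequence. By $(H_9)$,
\[
A_s(y_j) = \Phi_\lambda'(y_j) + \lambda B_s(y_j) \to \lambda B_s(u) \quad \text{in } W^\ast.
\]
Hence $A_s(y_j)(y_j - u) \to 0$, and $(H_7)$ gives $y_j \to u$ along a further subsequence. Then $u_j \to u$ and $\eta_j(u_j) \to u$ as well. Therefore $u \in \M_s$ and $\Phi_\lambda'(u) = 0$, while \eqref{zero} gives $\Phi_\lambda(u) = 0$. So $u \in K_\lambda \subset U$. Since $U$ is open, $\eta_j(u_j) \in U$ for some $j$, a contradiction.
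\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{sec:proof}

For $\lambda \le 0$, both sides of the formulas in (iii) vanish. Fix $\lambda > 0$ and let
\[
p = \# \set{k : \lambda_k < \lambda}, \qquad q = \# \set{k : \lambda_k \le \lambda},
\]
which are finite by Lemma \ref{levels}. By \eqref{def}, $i(\Psi^\mu) \ge q$ for all $\mu > \lambda$, so Lemma \ref{key} shows that
\begin{equation} \label{count}
i(U) \ge q \quad \text{for every open symmetric } U \text{ with } O_\lambda \cup K_\lambda \subset U \subset W \setminus \set{0}.
\end{equation}

{\em The closed sublevel set.} By $(i_3)$, we may take for $U$ a neighborhood of $Z_\lambda$ of the same index. With \eqref{cones}, this gives $i(\Psi^\lambda) \ge q$. Since $\lambda_{q+1} > \lambda$, \eqref{def} gives $i(\Psi^\lambda) \le q$.

{\em The open sublevel set.} If $p \ge 1$ and $\lambda_p < \mu < \lambda$, then $\Psi^\mu \subset O_\lambda$, so $i(O_\lambda) \ge p$ by \eqref{def}. If $i(O_\lambda) \ge p + 1$, then $(i_5)$ gives a compact symmetric $C \subset O_\lambda$ with $\pi(C) \in \F_{p+1}$. Then $\lambda_{p+1} \le \max_{\pi(C)} \Psi < \lambda$, contrary to the definition of $p$. So $i(O_\lambda) = p$, and (iii) follows from \eqref{cones}.

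{\em The eigenfunctions.} Take $U = O_\lambda \cup N$ in \eqref{count}, where $N$ is an open neighborhood of $K_\lambda$ of the same index. By $(i_4)$,
\[
q \le i(O_\lambda) + i(N) = p + i(K_\lambda).
\]
Since $q - p = \# \set{k : \lambda_k = \lambda}$ and $K_\lambda \subset E_\lambda$, this proves (ii). In particular, $K_{\lambda_k} \ne \emptyset$, so each $\lambda_k$ is an eigenvalue. As $\Psi = \lambda_1$ on $K_{\lambda_1}$, Lemma \ref{levels} now gives (i). \qed

\subsection{Proof of Theorem \ref{link}}

Put $r = I^{1/s}$, so that $u = \pi(u)_{r(u)}$ for $u \ne 0$. The set $D = \pi^{-1}(\M \setminus B_0)$ is the complement of $\set{u_t : u \in B_0,\, t \ge 0}$, and $i(D) = k$ by $(i_2)$. For $t > 0$, let $j_t : A_0 \to D$ be the odd map $u \mapsto u_t$. In the exact Gysin sequence
\[
H^{k-1}(D) \xrightarrow{\ \tr\ } H^{k-1}(D/\Z_2) \xrightarrow{\ \smile\, \omega\ } H^k(D/\Z_2)
\]
we have $\omega^k = 0$, so $\omega^{k-1} = \tr \alpha$ for some $\alpha \in H^{k-1}(D)$. By naturality, $\tr j_t^\ast \alpha$ is the class $\omega^{k-1}$ of $A_0/\Z_2$, which is nonzero since $i(A_0) = k$. The transfer $\tr$ annihilates constants, so in reduced cohomology
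\begin{equation} \label{class}
j_t^\ast \alpha \ne 0 \quad \text{in } \widetilde{H}^{k-1}(A_0), \qquad t > 0.
\end{equation}
We show that the failure of any part of the theorem contradicts \eqref{class}.

(i) If $\gamma$ takes its values in $D$, then $(u,t) \mapsto \gamma(u_t)$, $0 \le t \le R$, is a homotopy in $D$ from a constant map to $j_R$. So $j_R^\ast \alpha = 0$.

(ii) Suppose that $\gamma$ misses $\set{u_\rho : u \in B_0}$. The closed subsets
\[
X_- = \set{x \in X : r(\gamma(x)) \le \rho}, \qquad X_+ = \set{x \in X : r(\gamma(x)) \ge \rho}
\]
cover the metric space $X$, and $\gamma$ maps $X_- \cap X_+$ into $D$. The scaling contracts $X$ to the origin. So, by the Mayer--Vietoris sequence, the class $\gamma^\ast \alpha \in \widetilde{H}^{k-1}(X_- \cap X_+)$ is the sum of the restrictions of a class on $X_-$ and a class on $X_+$. Since $\gamma$ fixes $A$, the map $j_\rho = \gamma \circ j_\rho$ takes values in $X_- \cap X_+$. It is null-homotopic in $X_-$ through $u_t$, $0 \le t \le \rho$. It is null-homotopic in $X_+$ through $u_t$, $\rho \le t \le R$, followed by $h(u,\tau)_R$, $0 \le \tau \le 1$. So $j_\rho^\ast \alpha = j_\rho^\ast \gamma^\ast \alpha = 0$.

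(iii) Let $Y = \set{u \in \Phi^0 : r(u) \le \rho}$. Then $Y \setminus \set{0} \subset D$, and $C^k(\Phi,0) \cong H^k(Y,Y \setminus \set{0})$ by excision. If this group vanishes, the restriction of $\alpha$ to $Y \setminus \set{0}$ extends to $Y$. The map $j_\rho$ takes values in $Y \setminus \set{0}$ and is null-homotopic in $Y$ through $u_t$, $0 \le t \le \rho$. So $j_\rho^\ast \alpha = 0$. \qed

\begin{remark}
In the setting of Theorem \ref{main}, let $\lambda_k < \lambda < \lambda_{k+1}$. Taking $I = I_s$, $A_0 = \Psi^{\lambda_k}$, and $B_0 = \Psi_{\lambda_{k+1}}$ in part (iii) gives $C^k(\Phi_\lambda,0) \ne 0$. Thus the estimate \cite[Theorem 1.4 (iii)]{MP} also holds without $(H_{11})$ and $(H_{12})$.
\end{remark}

\section{Schr\"odinger--Poisson--Slater equation}

We use the following facts from Ruiz \cite{Ru}. The space $E_r(\R^3)$ is a uniformly convex Banach space in which radial test functions are dense, it embeds compactly in $L^3(\R^3)$, and the functionals in Corollary \ref{cor} are of class $C^1$ on it.

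\begin{proof}[Proof of Corollary \ref{cor}]
As in \cite{MP}, take $u_t(x) = t^2\, u(tx)$ and $s = 3$. The linear map $u \mapsto u_t$ has norm at most $\max \set{t^{3/2},t^{3/4}}$, and $t \mapsto u_t$ is continuous for test functions, so the scaling is jointly continuous. We have
\[
A_s(u)\, v = \int_{\R^3} \nabla u \cdot \nabla v\, dx + \frac{1}{4 \pi}\, Q(u^2,uv), \qquad B_s(u)\, v = \int_{\R^3} |u|\, uv\, dx.
\]
These are scaled operators by a change of variables, the bound $|Q(u^2,uv)| \le \norm{u}^3 \norm{v}$, and the embedding in $L^3(\R^3)$. Compactness of the embedding gives $(H_9)$, and the other hypotheses are immediate except for $(H_7)$.

To check $(H_7)$, let $w = u - v$. Then $2uw = u^2 - v^2 + w^2$, $2vw = u^2 - v^2 - w^2$, and $u^2 + v^2 \ge w^2/2$. Since $Q$ is positive definite and has a positive kernel,
\begin{multline*}
Q(u^2,uw) - Q(v^2,vw) = \frac{1}{2}\, Q(u^2 - v^2,u^2 - v^2) + \frac{1}{2}\, Q(u^2 + v^2,w^2)\\
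\ge \frac{1}{4}\, Q(w^2,w^2).
\end{multline*}
Hence $(A_s(u) - A_s(v))(u - v) \ge I_s(u - v)$. If $u_j \wto u$ and $A_s(u_j)(u_j - u) \to 0$, it follows that $I_s(u_j - u) \to 0$, that is, $u_j \to u$.
\end{proof}

\end{document}
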